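# Positional analytic languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** An objective is positional if Eve can play optimally without memory in every game that uses it. Casares and Ohlmann characterised the positional ω-regular objectives by means of ε-completable automata. We remove the regularity assumption. For every objective, positionality over games without uncoloured edges is equivalent to the existence of well-ordered monotone universal graphs. This proves Ohlmann's neutral letter conjecture. An analytic objective, and in particular a Borel one, is positional if and only if some countably branching ε-completable Büchi automaton recognises it. We deduce Kopczyński's conjecture for countable unions of Borel, analytic or co-analytic objectives; it was known up to $\mathbf\Pi^0_3$. For arbitrary objectives the conjecture is false, already over four letters. The objectives in our counterexample are not determined, and for determined objectives over countable alphabets we prove the conjecture from large cardinals.

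## 1 Introduction

### 1.1 Context: Positionality beyond ω-regular objectives

In a game on a graph, Eve and Adam build an infinite path, and Eve wins if its label belongs to a given objective $W\subseteq\Sigma^\omega$. The objective is *positional* if, on all graphs, finite or not, Eve has an optimal strategy that looks only at the current vertex.

**Characterisations.** Ohlmann [Ohl23] showed that objectives with well-ordered monotone universal graphs are positional, and proved the converse for objectives that have a neutral letter. For ω-regular $W$, the main theorem of Casares and Ohlmann [CO26, Theorem 3.1] states, among other things, that the following are equivalent:

- positionality over finite one-player games without uncoloured edges;
- ε-completability of some deterministic parity automaton for $W$;
- ε-completability of every parity automaton for $W$;
- existence of universal graphs;
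- positionality over all games.

Characterisations by automata are also known for prefix-independent $\mathbf\Sigma^0_2$ objectives [OS24] and for Boolean combinations of $\mathbf\Sigma^0_2$ sets [CO25], in the presence of neutral letters or uncoloured edges. The latter class is the limit of what deterministic parity automata can recognise, even with infinitely many states.

**Neutral letters.** Ohlmann's characterisation is complete exactly if the following holds.

**Conjecture 1.1** (Neutral letter conjecture [Ohl23]). *Adding a neutral letter to a positional objective yields a positional objective.*

Kopczyński [Kop08, Section 2.5] had asked the closely related question of whether uncoloured edges affect positionality. The conjecture was known for ω-regular, open and closed objectives [CO26], and for some particular candidate counterexamples [COSW26].

**Closure under union.** The other central problem of the area concerns unions.

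**Conjecture 1.2** (Kopczyński's conjecture [Kop08, Conjecture 7.1]). *Finite, and even countable, unions of prefix-independent positional objectives are positional.*

It fails for uncountable unions [Kop08] and for positionality over finite graphs [Koz24]. It holds for finite unions of ω-regular objectives [CO26] and of Boolean combinations of $\mathbf\Sigma^0_2$ sets [CO25], and for countable unions of $\mathbf\Sigma^0_2$ objectives [OS24]. The strongest result so far is due to Sun [Sun26], who proved it for countable unions of $\mathbf\Pi^0_3$ objectives, over any alphabet and without neutral letters.

### 1.2 Contributions and organisation

Our main result, Theorem 3.1, extends the characterisation of [CO26]. One part of it holds for all objectives, and the other for all analytic objectives. It leads to the following results.

1. **Neutral letters.** Conjecture 1.1 holds for every objective (Theorem 3.2).
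2. **Unions of definable objectives.** Conjecture 1.2 holds for countable unions of analytic objectives, and of co-analytic objectives. In a union of Borel objectives, one member may be replaced by an arbitrary positional objective (Theorem 3.3).
3. **A counterexample.** With positionality defined as in [Ohl23, CO26], Conjecture 1.2 is false (Theorem 3.4).
4. **Determined objectives.** Kopczyński's own definition also requires determinacy. In that form, and over countable alphabets, the conjecture follows from a proper class of Woodin cardinals (Theorem 3.5). We do not decide this form in ZFC alone.
5. **Complexity.** Every Borel class $\mathbf\Sigma^0_\xi$ or $\mathbf\Pi^0_\xi$ with $\xi\geq3$ has a complete positional objective (Proposition 3.6). The highest class previously reached was $\mathbf\Sigma^0_4$ [Sun26].

**Technical tools.** To dispense with neutral letters, we start from Ohlmann's game on subsets [Ohl23]. Sun adapted that game to blocks of at least two letters, and Lemmas 5.2 and 5.3 are close to [Sun26, Lemmas 4.1 and 4.4]. The new step is Lemma 5.4, which merges two orders into one.

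To pass from automata to strategies, we compare histories by infinite lexicographic signatures. These descend from the signatures of parity games [EJ91] and from the use of scales to select strategies [Mos09, Chapter 6]. Splicing paths through cuts, and deriving well-foundedness from strictly decreasing cuts, also appear in [Sun26, Lemmas 3.3 and 3.4]. The new point is that non-determinism is harmless when it is countable: the signature can record all guesses at once.

**Organisation of the paper.** Section 3 states the results and Section 4 gives two examples. Section 5 proves the characterisation, and Section 6 treats unions.

## 2 Preliminaries

We work in ZFC. The alphabet $\Sigma$ is any non-empty set, and $\Sigma^\omega$ has the product of the discrete topologies. Tuples are compared lexicographically, and maps into well-ordered sets are treated as maps into the ordinals.

### 2.1 Games and positionality

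We use the definitions of [CO26]. A *graph* has vertices $V$ and edges $E\subseteq V\times\Sigma\times V$. It has no dead-ends unless we say otherwise. A vertex *satisfies* $W$ if every infinite path from it has its label in $W$, and a tree satisfies $W$ if its root does. For a node $t$ of a tree, $|t|$ is its depth and $t{\restriction}k$ is its ancestor at depth $k$. The objective $W$ is *prefix-independent* if $uw\in W\Leftrightarrow w\in W$ for all finite words $u$.

A *$W$-game* is a graph whose vertices are divided between Eve and Adam. It may have uncoloured edges, or *ε-edges*, but no infinite path of them. It is *ε-free* if it has none. We call $W$ *positional over* a class of games if, in each of them, one positional strategy of Eve wins from all vertices from which she can win. When no class is named, we mean all games. Determinacy is not required.

The objective $W^\varepsilon$ is obtained by adding a fresh *neutral letter*. A word belongs to it if deleting that letter leaves either a word of $W$ or a finite prefix of a word of $W$.

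A totally ordered graph is *monotone* if $u\ge v\xrightarrow{a}v'\ge u'$ implies $u\xrightarrow{a}u'$. A graph is *$(\kappa,W)$-universal* if every graph with fewer than $\kappa$ vertices has a morphism to it that sends vertices satisfying $W$ to vertices satisfying $W$.

**Proposition 2.1** ([Ohl23], in the form stated in [CO26]). *If there is a well-ordered monotone $(\kappa,W)$-universal graph for every cardinal $\kappa$, then $W$ and $W^\varepsilon$ are positional.*

### 2.2 Walks and rankings

A *walk* from $v_0$ is an infinite sequence
$$v_0\rightsquigarrow v_0'\xrightarrow{a_0}v_1\rightsquigarrow v_1'\xrightarrow{a_1}v_2\rightsquigarrow\cdots$$
in which each $v_i'\xrightarrow{a_i}v_{i+1}$ is an edge and each *jump* $v_i\rightsquigarrow v_i'$ is an arbitrary pair of vertices. Its label is $a_0a_1\cdots$. A jump is *idle* if $v_i'=v_i$. It *respects* a map $r\colon V\to\mathrm{Ord}$ if $r(v_i')\le r(v_i)$, and *lowers* $r$ if the inequality is strict. A walk respects $r$ if all its jumps do.

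The map $r$ is a *$W$-ranking* if every walk that respects $r$ and starts at a vertex satisfying $W$ has its label in $W$. In a tree, we speak of a *rooted* $W$-ranking if this is required only of walks from the root.

**Lemma 2.2.**

- (a) *Let $G$ be a graph, possibly with dead-ends. If the subgraph induced by the vertices that start an infinite path has a $W$-ranking, then so has $G$.*
- (b) *If every tree satisfying $W$ has a rooted $W$-ranking, then every graph has a $W$-ranking.*
- (c) *Let $W$ be prefix-independent. Suppose that in every tree satisfying $W$, the subtree below some node has a $W$-ranking. Then every graph has a $W$-ranking.*

*Proof.* (a) The remaining vertices form a well-founded graph closed under successors. Put them at the bottom, ordered by their well-founded rank. A walk respecting the resulting map never enters them, since it would then descend forever.

(b) We may assume that some vertex of the graph satisfies $W$. Let $T$ consist of a root and of all non-empty finite paths that start at such a vertex. Then $T$ satisfies $W$; let $r$ be a rooted ranking of it. Call a path a *copy* of its last vertex, and call the root a copy of every vertex satisfying $W$. Map each vertex to the least value of $r$ on its copies, or to a larger ordinal if it has no copy. A walk that respects this map and starts at a vertex satisfying $W$ lifts to a walk from the root respecting $r$: always jump to a copy of least value.

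(c) This is the argument of [Ohl23, Lemma 4.5]. Take a tree satisfying $W$ and remove its nodes by transfinite recursion. At each stage, remove a dead-end of what remains if there is one, and otherwise a subtree given by the hypothesis. Map each node to its stage, followed by its rank in the removed subtree (or by $0$, for a dead-end). No edge increases the stage. So a walk respecting this map ends inside one removed subtree, where it respects the ranking. Conclude by prefix-independence and (b). ∎

### 2.3 Büchi automata and ε-completions

An *automaton* $\mathcal A$ is a non-deterministic Büchi automaton with a set of states $Q$ of any size, an initial state $q_{\mathrm{init}}$, and a set of accepting transitions. It need not be complete. It is *countably branching* if each state has countably many $a$-transitions for each letter $a$.

An objective is *analytic* if it has the form $\bigcup_{\zeta\in\omega^\omega}\bigcap_k F_{\zeta\restriction k}$ with all $F_z$ closed. Equivalently, it is the projection of a closed subset of $\Sigma^\omega\times\omega^\omega$. Analytic sets include the Borel sets and are closed under countable unions and intersections [Kec95].

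An analytic objective is recognised by a countably branching automaton with at most $|\Sigma|+\aleph_0$ states. Its states are the pairs $(u,z)\in\Sigma^k\times\omega^k$ such that $u\Sigma^\omega$ meets $F_{z\restriction j}$ for all $j\le k$. Its transitions are $(u,z)\xrightarrow{a}(ua,zn)$, all accepting. Conversely, countably branching automata recognise analytic sets, since their runs are coded by sequences of integers.

**Definition 2.3.** Let $h\colon Q\to\mathrm{Ord}$. A walk from $q_{\mathrm{init}}$ respecting $h$ is *accepting* if infinitely many of its transitions are accepting or infinitely many of its jumps lower $h$. The map $h$ is a *$W$-completion* of $\mathcal A$ if all such walks have their label in $W$. The automaton is *ε-completable* if it has an $\mathcal L(\mathcal A)$-completion.

This is the notion of [CO26] for priorities $\{0,1\}$. One adds $q\xrightarrow{\varepsilon:1}q'$ when $h(q')\le h(q)$, and $q\xrightarrow{\varepsilon:0}q'$ when $h(q')<h(q)$. The only extra requirement is well-foundedness, which is automatic for finite automata.

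## 3 Positionality of arbitrary objectives: Statement of the results

### 3.1 Characterisation of positionality

**Theorem 3.1.** *For every objective $W\subseteq\Sigma^\omega$, the following are equivalent.*

1. *$W$ is positional over ε-free games.*
2. *Every graph has a $W$-ranking.*
3. *Every automaton recognising $W$ is ε-completable.*
4. *For every cardinal $\kappa$ there is a well-ordered monotone $(\kappa,W)$-universal graph.*
5. *$W$ is positional over all games.*
6. *$W^\varepsilon$ is positional.*

*If $W$ is analytic, they are also equivalent to each of the following.*

- *(1′) $W$ is positional over ε-free games with at most $2^{|\Sigma|+\aleph_0}$ vertices.*
- *(3′) Some countably branching ε-completable automaton recognises $W$.*

Item (3′) assumes neither determinism nor history-determinism. Whether these can be dropped is asked in [CO26, Section 3.1], and the theorem gives a positive answer for Büchi automata. In item (1), games cannot be restricted to finite or to one-player games as in the ω-regular case, because both lifts fail for Borel objectives [CO26, Section 8].

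### 3.2 Main consequences on positionality

The implications from (1) to (5) and (6) prove Conjecture 1.1. They also answer Kopczyński's question on uncoloured edges for games of arbitrary size.

**Theorem 3.2.** *If $W$ is positional over ε-free games, then $W$ and $W^\varepsilon$ are positional over all games.*

The next three theorems concern Conjecture 1.2.

**Theorem 3.3.** *Let $W_0,W_1,\dots\subseteq\Sigma^\omega$ be positional, with $W_i$ prefix-independent for $i\ge1$. Then $\bigcup_iW_i$ is positional in each of the following cases:*

- (a) *all $W_i$ are analytic;*
- (b) *all $W_i$ are co-analytic;*
- (c) *all $W_i$, with at most one exception, are Borel.*

**Theorem 3.4.** *There are two prefix-independent positional objectives over a four-letter alphabet whose union is Borel and not positional.*

Call $W$ *determined* if, from each vertex of each $W$-game, one of the players has a winning strategy.

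**Theorem 3.5.** *Assume that there is a proper class of Woodin cardinals, and let $\Sigma$ be countable. A countable union of prefix-independent, positional and determined objectives over $\Sigma$ is positional and determined.*

Finally, positional objectives occur at all the levels covered by Theorem 3.3.

**Proposition 3.6.** *Let $\Gamma$ be $\mathbf\Sigma^0_\xi$ or $\mathbf\Pi^0_\xi$ with $3\le\xi<\omega_1$, or the class of analytic sets. There is a $\Gamma$-complete prefix-independent positional objective over a countable alphabet.*

## 4 Warm-up: Two ε-completable automata

Both examples use the implication (3′) ⇒ (5), and neither is needed later.

**Sums tending to infinity.** Let $W\subseteq\mathbb Z^\omega$ contain the sequences whose partial sums tend to $+\infty$. Take the states $\omega\cup\{\top\}$, where $\top$ is initial and has transitions to every $n\in\omega$ on every letter. Add $n\xrightarrow{a}n+a$, and an accepting transition $n\xrightarrow{a}n+a-1$, whenever the target is non-negative. This automaton recognises $W$. For the natural order, an accepting walk gives away at least one unit infinitely often and stays non-negative, so its label is in $W$. This recovers the positionality of $W$, proved in [COV24].

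**Proof of Proposition 3.6.** Let $X\subseteq2^\omega$ be $\Gamma$-complete. Write $X$ as the projection of the set of branches of a tree $S\subseteq\bigcup_k2^k\times\omega^k$.

The letters are the non-empty binary words. Let $\prec$ order binary words by length and then lexicographically, and let $a^-$ be $a$ without its last bit. Position $i$ of $a_0a_1\cdots$ is a *rise* if $a_{i+1}^-\succ a_i$, and a *fall* if $a_{i+1}^-\prec a_i$. A word with finitely many rises and falls converges to a point of $2^\omega$.

Let $W_X$ contain the words that have finitely many rises and either have infinitely many falls or converge to a point of $X$. It is prefix-independent. It belongs to $\Gamma$, since the words with finitely many rises and falls form a countable union of closed sets, on each of which the limit is continuous. Mapping a point to the sequence of its non-empty prefixes reduces $X$ to $W_X$.

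Take an initial state $\top$, states $(u,*)$ for all letters $u$, and states $(u,z)\in S$ with $u$ a letter. The following transitions give an automaton for $W_X$:

- $\top\xrightarrow{a}\top$ and $\top\xrightarrow{a}(a,*)$, not accepting;
- $(u,*)\xrightarrow{a}(a,*)$ if $a^-\preceq u$, accepting when $a^-\prec u$;
- $(u,*)\xrightarrow{a}(a,z)$ and $(u,z)\xrightarrow{a}(a,zn)$ if $a^-=u$, accepting.

Order the states by $u$, and then by $z$ lexicographically with $*$ last; put $\top$ above all others. An accepting walk leaves $\top$, and after that its label has no rise.

Suppose that the label has finitely many falls, so that it converges to some $x$. Eventually no jump changes $u$. Being accepting, the walk then enters $S$ and stays there. For each $k$, the first $k$ entries of $z$ are lexicographically non-increasing along the walk, so they stabilise. The limit gives a branch of $S$ over $x$, and hence $x\in X$. ∎

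## 5 Obtaining the characterisation of positionality

### 5.1 From ε-free games to rankings

Fix an infinite cardinal $\lambda\ge|\Sigma|$, and call a graph *small* if it has at most $\lambda$ vertices. In this subsection, $W$ is positional over ε-free games with at most $2^\lambda$ vertices.

**Proposition 5.1.** *Every small graph has a $W$-ranking.*

Define a *$k$-ranking* like a $W$-ranking, but considering only walks that never make $k+1$ consecutive non-idle jumps. We obtain 1-rankings, then 2-rankings, and then rankings.

**Lemma 5.2.** *Every small graph $G$ has a 1-ranking.*

*Proof.* Let $M=\Sigma\times V$ and $\mathrm{out}(v)=\{(a,v'):v\xrightarrow{a}v'\}$. Consider the following ε-free game. Adam owns $V$, and Eve owns the non-empty subsets of $M$. From $A\subseteq M$ there is an edge $A\xrightarrow{a}v'$ for each $(a,v')\in A$. Each edge $v\xrightarrow{a}v'$ of $G$ is kept, and it also gives an edge $v\xrightarrow{a}A$ for every $A$ that meets $\mathrm{out}(v')$.

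If $v$ satisfies $W$, then Eve wins from $v$ and from every $A$ meeting $\mathrm{out}(v)$, because she can keep the play on a path of $G$ from $v$. Let $\sigma$ be an optimal positional strategy, viewed as a choice function $\sigma(A)\in A$. Enumerate $M$ by $e_\alpha=\sigma(A_\alpha)$, where $A_\alpha=M\setminus\{e_\beta:\beta<\alpha\}$. Put
$$r(v)=\sup\{\alpha+1:e_\alpha\in\mathrm{out}(v)\}.$$

Take a walk that respects $r$, starts at a vertex satisfying $W$, and has no two consecutive non-idle jumps. If jump $i$ is idle, let $x_i=v_i$. Otherwise let $x_i=A_\alpha$, where $e_\alpha=(a_i,v_{i+1})$. In that case $\alpha<r(v_i')\le r(v_i)$, so $A_\alpha$ meets $\mathrm{out}(v_i)$; moreover $x_{i+1}=v_{i+1}$. Hence $x_0\xrightarrow{a_0}x_1\xrightarrow{a_1}\cdots$ is a play consistent with $\sigma$ from a winning vertex, and its label is in $W$. ∎

Let $r_1,r_2\colon V\to\mathrm{Ord}$. A *$k$-typing* of a walk gives each jump a type in $\{0,1,2\}$ so that:

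- jumps of type $0$ are idle;
- jumps of type $j\in\{1,2\}$ respect $r_j$;
- no $k+1$ consecutive jumps have the same non-zero type.

**Lemma 5.3.** *Suppose that all small graphs have $k$-rankings. Every small graph $G$ has maps $r_1,r_2$ such that each $k$-typed walk from a vertex satisfying $W$ has its label in $W$.*

*Proof.* Let $r_1$ be a $k$-ranking of $G$. Define a graph $H$ on $V\times\{0,\dots,k\}$ with two kinds of edges:

- $(v,0)\xrightarrow{a}(v'',n')$ for all $n'$, whenever $v\xrightarrow{a}v''$;
- $(v,n)\xrightarrow{a}(v'',n')$ for $n'<n$, whenever $v'\xrightarrow{a}v''$ for some $v'$ with $r_1(v')\le r_1(v)$.

By the choice of $r_1$, if $v$ satisfies $W$ then so does every $(v,n)$. Let $\rho$ be a $k$-ranking of $H$, and put $r_2(v)=\rho(v,0)$.

Given a $k$-typed walk, let $n_i\le k$ be the number of consecutive jumps of type 1 starting with jump $i$. We follow it in $H$ through the vertices $(v_i,n_i)$. A jump of type 2 becomes the jump $(v_i,0)\rightsquigarrow(v_i',0)$. All other jumps become idle, since those of type 1 are absorbed by the edges of $H$. This walk respects $\rho$ and has at most $k$ consecutive non-idle jumps, so its label is in $W$. ∎

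**Lemma 5.4** (Merging). *Let $k\in\{1,2\}$ and suppose that all small graphs have $k$-rankings. If $k=1$, every small graph has a 2-ranking. If $k=2$, every small graph has a $W$-ranking.*

*Proof.* Let $G$ be small, and take $r_1,r_2$ from Lemma 5.3. A *mode* is either $0$ or a pair $(j,n)$ with $j\in\{1,2\}$ and $1\le n\le k$. Any mode may follow any mode, except that $(j,n')$ may follow $(j,n)$ only if $n'<n$.

Let $H$ have as vertices the pairs $(v,p)$ of a vertex and a mode. It has an edge $(v,p)\xrightarrow{a}(v'',p')$ if $p'$ may follow $p$ and there is an edge $v'\xrightarrow{a}v''$ such that $v'=v$ when $p=0$, and $r_j(v')\le r_j(v)$ when $p=(j,n)$. Paths of $H$ yield $k$-typed walks of $G$. So $(v,p)$ satisfies $W$ whenever $v$ does.

Let $\rho$ be a 1-ranking of $H$, and define
$$\ell_j(v)=\min\{\rho(u,(j,k)):r_j(u)\ge r_j(v)\},\qquad r(v)=\min_{j\in\{1,2\}}\bigl(\ell_j(v),\,j,\,r_j(v)\bigr).$$
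Let $j(v)$ be the index that attains this minimum. We show that $r$ is as required.

*Claim. If $r(v')\le r(v)$ and $j=j(v')$, then:*

- (a) $r_j(v')\le r_j(v)$;
- (b) *some $u$ has $r_j(v')\le r_j(u)$ and $\rho(u,(j,k))\le\rho(v,(3-j,k))$.*

Indeed, $(\ell_j(v'),j,r_j(v'))\le(\ell_l(v),l,r_l(v))$ for both values of $l$. Since $\ell_j$ is a non-decreasing function of $r_j$, the case $l=j$ gives (a). The case $l=3-j$ gives $\ell_j(v')\le\ell_{3-j}(v)\le\rho(v,(3-j,k))$. So a vertex $u$ attaining $\ell_j(v')$ gives (b).

Now take a walk that respects $r$ and starts at a vertex satisfying $W$. If $k=1$, assume that it has no three consecutive non-idle jumps.

Give the idle jumps type $0$ and mode $0$. Give each other jump $i$ the type $j(v_i')$. Cut every maximal run of jumps of the same type $j\neq0$ into chunks of length $k$, the last one possibly shorter. The jumps of a chunk get the modes $(j,k),(j,k-1),\dots$ in turn. Let $p_i$ be the mode of jump $i$. Call $i$ a *restart* if it begins a chunk but does not begin its run.

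We build a walk $x_0\rightsquigarrow x_0'\xrightarrow{a_0}x_1\rightsquigarrow\cdots$ in $H$.

- If $i$ is not a restart, let $x_i=x_i'=(v_i,p_i)$.
- If $i$ is a restart of type $j$, let $x_i=(v_i,(3-j,k))$ and $x_i'=(u,(j,k))$, with $u$ given by (b) for the jump $v_i\rightsquigarrow v_i'$.

The mode of $x_{i+1}$ may always follow the mode of $x_i'$. So by the claim, each $x_i'\xrightarrow{a_i}x_{i+1}$ is an edge and the walk respects $\rho$. Its only non-idle jumps are at restarts.

Two restarts are never consecutive. For $k=2$ this is because a chunk followed by a restart has length two. For $k=1$ they would require three consecutive non-idle jumps. As $\rho$ is a 1-ranking and $x_0$ satisfies $W$, the label is in $W$. ∎

Proposition 5.1 follows from Lemma 5.2 and two applications of Lemma 5.4.

### 5.2 From rankings to universal graphs and ε-completions

**Lemma 5.5.** *Item (2) implies item (4).*

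*Proof.* Let $G$ be a disjoint union of copies of all graphs with fewer than $\kappa$ vertices, and let $r$ be a $W$-ranking of $G$. On the range of $r$, put $\alpha\xrightarrow{a}\beta$ if some edge $v\xrightarrow{a}v'$ has $\alpha\ge r(v)$ and $r(v')\ge\beta$. This graph is well-ordered and monotone, and $r$ is a morphism to it. The edges witnessing a path from $r(v)$ form a walk from $v$ that respects $r$. So $r(v)$ satisfies $W$ if $v$ does. ∎

The next lemma multiplies an automaton by a counter, like the cascade products of [CO25].

**Lemma 5.6.** *Let $\lambda$ be infinite, and suppose that all graphs with at most $\lambda$ vertices have $W$-rankings. Every automaton $\mathcal A$ with at most $\lambda$ states and $\mathcal L(\mathcal A)\subseteq W$ has a $W$-completion.*

*Proof.* On $Q\times\omega$, put $(q,n)\xrightarrow{a}(q',n')$ if $q\xrightarrow{a}q'$ is a transition and either it is accepting or $n'<n$. Infinite paths from $(q_{\mathrm{init}},n)$ give accepting runs, so these vertices satisfy $W$. By Lemma 2.2(a), this graph has a $W$-ranking $\rho$. Put $h(q)=\sup_n(\rho(q,n)+1)$.

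Take an accepting walk $q_i\rightsquigarrow q_i'\xrightarrow{a_i}q_{i+1}$ respecting $h$. We attach counters $n_i$ to $q_i$ and $n_i'$ to $q_i'$.

- Let $n_i'=0$ if transition $i$ is accepting, and $n_i'=n_{i+1}+1$ otherwise.
- If jump $i$ lowers $h$, choose $n_i$ with $\rho(q_i,n_i)\ge h(q_i')$. Otherwise choose $n_i$ with $\rho(q_i,n_i)\ge\rho(q_i',n_i')$, which is possible as $\rho(q_i',n_i')<h(q_i')\le h(q_i)$.

For infinitely many $i$, the choice of $n_i$ does not depend on $n_{i+1}$. So all counters are defined by working backwards from these indices. We obtain a walk from $(q_{\mathrm{init}},n_0)$ respecting $\rho$, so the label is in $W$. ∎

### 5.3 From ε-completable automata to rankings

Fix an automaton $\mathcal A$ with a $W$-completion $h$.

**Cuts.** An ordinal $\alpha$ stands for the set of states $q$ with $h(q)<\alpha$. Define
$$\delta(\alpha,a)=\sup\{h(q')+1:q\xrightarrow{a}q',\ h(q)<\alpha\},$$
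and extend $\delta$ to finite words. It is non-decreasing in $\alpha$. The pair $(\alpha,a)$ is *good* if one of the following holds:

- (i) $\delta(\beta,a)=\delta(\alpha,a)$ for some $\beta<\alpha$;
- (ii) some accepting transition $q\xrightarrow{a}q'$ has $h(q)<\alpha$ and $h(q')+1=\delta(\alpha,a)$.

**Lemma 5.7.** *Let $\alpha_0=h(q_{\mathrm{init}})+1$, and suppose that $\alpha_i'\le\alpha_i$ and $\alpha_{i+1}=\delta(\alpha_i',a_i)$ for all $i$. If for infinitely many $i$ either $\alpha_i'<\alpha_i$ or $(\alpha_i',a_i)$ is good, then $a_0a_1\cdots\in W$.*

*Proof.* Whenever $(\alpha_i',a_i)$ satisfies (i), replace $\alpha_i'$ by such a $\beta$. After this, infinitely many indices $i$ are *free*, meaning that $(\alpha_i',a_i)$ satisfies (ii) or $\alpha_{i+1}'<\alpha_{i+1}$.

We choose transitions $q_i'\xrightarrow{a_i}q_{i+1}$ with $h(q_i')<\alpha_i'$.

- If (ii) holds at $i$, take the transition that it provides.
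- At any other free index, take one with $h(q_{i+1})\ge\alpha_{i+1}'$.
- Treat the remaining indices backwards from the next free one. Since $h(q_{i+1}')<\delta(\alpha_i',a_i)$, we can choose a transition with $h(q_{i+1})\ge h(q_{i+1}')$.

With $q_0=q_{\mathrm{init}}$, this is a walk respecting $h$. At each free index, either the transition is accepting or the next jump lowers $h$. So the walk is accepting. ∎

**Seeds.** A *seed* is a finite run from $q_{\mathrm{init}}$ that is empty or ends with an accepting transition. We write $\varnothing$ for the empty seed, and $z\sqsubset z'$ if $z'$ properly extends $z$. A seed is *on* a word $u$ if its label is a prefix of $u$.

Let $z$ be a seed on $u$ with last state $q$, and let $v$ be the part of $u$ that follows the label of $z$. Put $\alpha_z(u)=\delta(h(q)+1,v)$. By monotonicity of $\delta$, if $z\sqsubset z'$ are seeds on $u$, then $\alpha_{z'}(u)\le\alpha_z(u)$.

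Let $m_z(u)\le|u|$ be the largest $m$ for which there are seeds $z=z^0\sqsubset\dots\sqsubset z^m$ on $u$ with $\alpha_{z^m}(u)=\alpha_z(u)$. Define
$$s_z(u)=\bigl(\alpha_z(u),\,m_z(u)\bigr).$$
For seeds on $u$, the definition gives
$$z\sqsubset z'\ \Longrightarrow\ s_{z'}(u)<s_z(u).\tag{$*$}$$
We apply these notions to a node of a tree through the label of its path from the root.

**Lemma 5.8.** *Let $t_i\rightsquigarrow t_i'\xrightarrow{a_i}t_{i+1}$ be a walk from the root of a tree. Let $z_0=\varnothing$, and let $z_{i+1}$ be a seed on $t_i'$ for each $i$. Suppose that $s_{z_{i+1}}(t_i')\le s_{z_i}(t_i)$ for all $i$, with strict inequality infinitely often. Then the label of the walk is in $W$.*

*Proof.* Let $z$ be a seed on $u$. We first show that if $m_z(ua)>m_z(u)$, then $(\alpha_z(u),a)$ is good. Let $y$ be the last seed in a chain witnessing $m_z(ua)$, so that $\alpha_y(ua)=\alpha_z(ua)=\delta(\alpha_z(u),a)$.

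If $y$ is on $u$, then $\alpha_y(u)<\alpha_z(u)$, because otherwise the same chain would count for $m_z(u)$. This gives (i). If not, then $y$ has label $ua$ and ends with an accepting transition $q\xrightarrow{a}q'$. Here $h(q)<\alpha_z(u)$ and $h(q')+1=\alpha_y(ua)$, which gives (ii).

Now put $\alpha_i=\alpha_{z_i}(t_i)$ and $\alpha_i'=\alpha_{z_{i+1}}(t_i')$. Then $\alpha_i'\le\alpha_i$ and $\alpha_{i+1}=\delta(\alpha_i',a_i)$. Suppose that Lemma 5.7 does not apply. Then from some point on, $\alpha_i'=\alpha_i$ and no pair $(\alpha_i',a_i)$ is good. From there, the second component of $s$ increases neither along jumps nor along edges, and it decreases infinitely often. This is impossible. ∎

**Signatures.** Two seeds with the same label $u$ are *equivalent* if their maps $s_z$ induce the same preorder on $u\Sigma^*$. Call $(\mathcal A,h)$ *tame* if one can choose a countable set $Z_u$ of seeds labelled $u$, for each word $u$, so that the following holds: every word of $\mathcal L(\mathcal A)$ has an accepting run each of whose seeds is equivalent to a chosen one.

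If $\mathcal A$ is countably branching, it is tame, since $Z_u$ can contain all seeds labelled $u$. The extra generality is used only in Section 6.3.

**Proposition 5.9.** *If $(\mathcal A,h)$ is tame, then every tree $T$ satisfying $\mathcal L(\mathcal A)$ has a rooted $W$-ranking.*

*Proof.* Enumerate each $Z_u$ and well-order the nodes of $T$. For $k\ge1$ and $n\ge0$, define the following maps on nodes.

- $g_k(t)$ is the position of $t{\restriction}k$ in the well-order if $|t|\ge k$. Otherwise it is an ordinal $\infty$ larger than all positions.
- $f_{k,n}(t)=s_z(t)$ if $|t|\ge k$ and $z$ is the $n$-th member of $Z_u$, where $u$ is the label of $t{\restriction}k$. If there is no such $z$, then $f_{k,n}(t)=0$.

List these maps as $c_1,c_2,\dots$ so that $g_k$ precedes $g_{k+1}$ and all the $f_{k,n}$. Let $c_0=s_\varnothing$. The *signature* of $t$ is the sequence $r(t)=(c_0(t),c_1(t),\dots)$, and signatures are compared lexicographically.

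*The signatures are well-ordered.* Suppose that $r(t^0)>r(t^1)>\cdots$. By induction on $j$, each sequence $(c_j(t^m))_m$ is eventually constant. No $g_k$ has the final value $\infty$: for the least such $k$, the nodes $t^m$ would eventually all equal one node of depth $k-1$. So there is a branch $b$ such that, for each $k$, almost all $t^m$ descend from the node of $b$ at depth $k$.

Take an accepting run on the label of $b$ as in the definition of tameness, with seeds $z^0\sqsubset z^1\sqsubset\cdots$. For each $l$, the sequence $(s_{z^l}(t^m))_m$ is eventually constant, because $z^l$ is equivalent to a seed used by some $c_j$. By $(*)$, these constants decrease strictly with $l$, which is a contradiction.

*The map $r$ is a rooted ranking.* Take a walk $t_i\rightsquigarrow t_i'\xrightarrow{a_i}t_{i+1}$ from the root that respects $r$. All its jumps respect $c_0=s_\varnothing$. Let $J$ be the least $j$ such that infinitely many jumps change $c_j$, with $J=\omega$ if there is none. For each $j<J$, almost all jumps preserve $c_j$. If $J<\omega$, then almost all jumps respect $c_J$ and infinitely many lower it.

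Suppose that $g_k=c_j$ with $j\le J$. No edge increases $g_k$, and almost no jump does, so $g_k$ is eventually constant along the walk. Its final value is not $\infty$. Indeed, by induction on $k$, almost all $t_i'$ have depth at least $k-1$, so almost all $t_{i+1}$ have depth at least $k$. Hence almost all $t_i$ and $t_i'$ descend from a single node $p_k$ of depth $k$. In particular, $c_J$ is not one of the maps $g_k$.

*Case $J<\omega$.* From some index $i_0$ on, $c_J$ agrees on $t_i$ and $t_i'$ with $s_z$ for one fixed seed $z$, and the jumps respect it. Put $z_i=\varnothing$ for $i\le i_0$ and $z_i=z$ for $i>i_0$. At index $i_0$ we have $s_z(t_{i_0}')\le s_z(t_{i_0})\le s_\varnothing(t_{i_0})$. So Lemma 5.8 applies.

*Case $J=\omega$.* The nodes $p_k$ form a branch. Take an accepting run on its label as in the definition of tameness, with seeds $\varnothing=z^0\sqsubset z^1\sqsubset\cdots$. Choose $i_1<i_2<\cdots$ such that, for all $i\ge i_l$, the seed $z^l$ is on $t_i$ and $t_i'$, and $s_{z^l}(t_i')=s_{z^l}(t_i)$. Put $z_i=\varnothing$ for $i\le i_1$, and $z_i=z^l$ for $i_l<i\le i_{l+1}$. The inequalities of Lemma 5.8 hold, and by $(*)$ they are strict at each $i_l$. So Lemma 5.8 applies again. ∎

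### 5.4 Proof of Theorem 3.1

Proposition 5.1 gives (1) ⇒ (2), and Lemma 5.5 gives (2) ⇒ (4). By Proposition 2.1, (4) implies (5) and (6), each of which contains (1).

Lemma 5.6 gives (2) ⇒ (3). Conversely, assume (3) and let $T$ satisfy $W$. Attach to the root a new branch for each word of $W$, and declare all edges accepting. This automaton recognises $W$, and any $W$-completion of it restricts to a rooted ranking of $T$. Lemma 2.2(b) then gives (2).

Let $W$ be analytic. Clearly (1) ⇒ (1′). Proposition 5.1 and Lemma 5.6, applied to the automaton of Section 2.3, give (1′) ⇒ (3′). Finally, Proposition 5.9 and Lemma 2.2(b) give (3′) ⇒ (2). ∎

## 6 Unions of positional objectives

### 6.1 Analytic and co-analytic objectives

Let $W_0,W_1,\dots$ be positional, with $W_i$ prefix-independent for $i\ge1$, and let $U=\bigcup_iW_i$. Take automata $\mathcal A_i$ with $\mathcal L(\mathcal A_i)\subseteq W_i$ and all states reachable.

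Their *sum* is their disjoint union, with the initial state of $\mathcal A_0$ as initial state. This state also receives copies of the transitions leaving the other initial states. The sum accepts every word of $\bigcup_i\mathcal L(\mathcal A_i)$. It is countably branching if all the $\mathcal A_i$ are.

**Lemma 6.1.** *The sum has a $U$-completion.*

*Proof.* By Theorem 3.1 and Lemma 5.6, each $\mathcal A_i$ has a $W_i$-completion $h_i$. Order the states first by component, with $\mathcal A_1<\mathcal A_2<\dots<\mathcal A_0$, and then by $h_i$. Along a walk respecting this order the component never increases, so it stabilises.

If an accepting walk never leaves $\mathcal A_0$, its label is in $W_0$. Otherwise it has a suffix inside some $\mathcal A_i$ with $i\ge1$. Preceded by a run reaching its first state, this suffix is an accepting walk of $\mathcal A_i$. By prefix-independence, the label is in $W_i$. ∎

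**Lemma 6.2.** *Suppose that there are analytic sets $A_i$ with $U\subseteq\bigcup_iA_i$ and $A_i\cap U\subseteq W_i$ for all $i$. Then $U$ is positional.*

*Proof.* Let $T$ be a tree satisfying $U$. Take the edges of $T$ as a new alphabet, label each edge by itself, and pull back all the sets along the old labelling. This preserves positionality, prefix-independence and analyticity. So we may assume that the set $[T]$ of labels of branches is closed.

The sets $A_i\cap[T]$ are then analytic, are contained in $W_i$, and cover $[T]$. Recognise them by countably branching automata and form the sum. By Lemma 6.1 and Proposition 5.9, $T$ has a rooted $U$-ranking. Conclude by Lemma 2.2(b) and Theorem 3.1. ∎

**Proof of Theorem 3.3.** In case (a), take $A_i=W_i$. In case (c), do the same for the Borel objectives, and use the complement of their union for the exceptional one.

In case (b) we use the classical comparison of ranks. There are non-empty trees $S_i(w)\subseteq\omega^{<\omega}$ such that $w\in W_i$ if and only if $S_i(w)$ is well-founded, and such that whether $z\in S_i(w)$ depends only on the first $|z|$ letters of $w$. Let $A_i$ be the set of $w$ such that, for every $j$, some map $S_i(w)\to S_j(w)$ preserves proper extension.

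All these maps together are coded by one element of $\omega^\omega$, subject to a closed condition. So $A_i$ is analytic. If $w\in A_i\cap W_j$, then $S_i(w)$ is well-founded, so $w\in W_i$. If $w\in U$, choose $i$ such that $S_i(w)$ is well-founded of least rank. A well-founded tree maps in the required way into every ill-founded tree and into every tree of at least the same rank, so $w\in A_i$. ∎

### 6.2 A counterexample

We first use the finite binary words as letters. Two of them are *comparable* if one is a prefix of the other. For $B\subseteq2^\omega$, define the prefix-independent objective
$$W_B=\{a_0a_1\cdots:\text{there is }x\in B\text{ such that }a_i\text{ is a prefix of }x\text{ for almost all }i\}.$$

**Lemma 6.3.** *If $B$ contains no non-empty perfect set, then $W_B$ is positional.*

*Proof.* Let $T$ satisfy $W_B$, and let $R(t)$ be the set of letters occurring below the node $t$. We find $t$ and $x\in B$ such that $R(t)$ consists of prefixes of $x$. A constant map is then a ranking below $t$, and Lemma 2.2(c) and Theorem 3.1 apply.

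There is a node such that, on each path from it, the letters are pairwise comparable. Otherwise we could concatenate finite paths containing incomparable letters into a branch outside $W_B$. We work below this node.

Suppose first that some $R(t)$ is a chain. Choose such a $t$ minimising the supremum of the lengths of the words in $R(t)$. All descendants of $t$ have the same supremum. So there is a path from $t$ on which each word of $R(t)$ is a prefix of infinitely many letters. Its label is in $W_B$, so $R(t)$ consists of prefixes of some $x\in B$.

Suppose now that no $R(t)$ is a chain. Starting from any node, define nodes $t_s$ for $s\in2^{<\omega}$ as follows. Choose two edges below $t_s$ with incomparable letters $u_{s0},u_{s1}$, and let $t_{s0},t_{s1}$ be their targets. If $s$ is non-empty, both letters are comparable with $u_s$, so both extend it properly.

For $y\in2^\omega$, the words $u_{y\restriction n}$ therefore converge to a point $x(y)$, and $y\mapsto x(y)$ is continuous and injective. The branch through the nodes $t_{y\restriction n}$ has its label in $W_B$, which forces $x(y)\in B$. So $B$ contains a non-empty perfect set, a contradiction. ∎

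The next game is in the spirit of Kopczyński's counterexample for uncountable unions [Kop08].

**Lemma 6.4.** *The objective $W_{2^\omega}$ is Borel and not positional.*

*Proof.* It says that the letters are pairwise comparable from some point on, so it is $\mathbf\Sigma^0_2$. For each binary word $u$, take a vertex $A_u$ of Adam and a vertex $E_u$ of Eve. For $i\in\{0,1\}$, add the edges $A_u\xrightarrow{ui}E_u$ and $E_u\xrightarrow{ui}A_{ui}$.

Eve wins from every $A_u$ by repeating Adam's last letter. Against a positional strategy, Adam plays at $A_u$ the letter that Eve does not play at $E_u$. This produces infinitely many consecutive incomparable letters. ∎

It remains to pass to four letters $\uparrow,\downarrow,\mathtt{out},\mathtt{reset}$. Cut a word into *blocks* after each $\mathtt{reset}$. In each block a counter starts at $0$; it is incremented by $\uparrow$ and decremented by $\downarrow$. The letter $\mathtt{out}$ outputs the counter, and the other letters output the neutral letter. A block is *negative* if the counter becomes negative in it. It is *loose* if it is not negative and the counter is positive when its $\mathtt{reset}$ is read.

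For a prefix-independent $W\subseteq\omega^\omega$, let $\mathrm{code}(W)$ contain the words with finitely many resets, together with the words that have finitely many negative blocks and satisfy one of the following:

- there are infinitely many loose blocks;
- the output after the last negative block is in $W^\varepsilon$.

This objective is prefix-independent. The operation $\mathrm{code}$ commutes with binary unions and preserves Borel sets.

**Lemma 6.5.** *$W$ is positional if and only if $\mathrm{code}(W)$ is.*

*Proof.* Replacing each letter $n$ by a path labelled $\uparrow^n\mathtt{out}\downarrow^n\mathtt{reset}$ turns $W$-games into equivalent $\mathrm{code}(W)$-games. This proves one direction.

Let $W$ be positional and let $T$ satisfy $\mathrm{code}(W)$. We check the hypothesis of Lemma 2.2(c). If no reset occurs below some node, a constant map is a ranking there. Otherwise there is a node $t$, entered by a reset, below which the counter is never negative; if there were none, some branch would have infinitely many negative blocks. We work below $t$, and write $c(t')$ for the counter at a node $t'$.

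Form an automaton $\mathcal B$ on these nodes. Its transitions are the edges, labelled by their outputs, except for the resets taken with a positive counter. The remaining resets are accepting. Add an initial state with a neutral transition to every node. Then $\mathcal L(\mathcal B)\subseteq W^\varepsilon$. By Theorem 3.1 and Lemma 5.6, $\mathcal B$ has a $W^\varepsilon$-completion $h$.

We claim that $(c,h)$ is a ranking. Take a walk respecting it; we may assume that it has infinitely many resets. After the first reset, the counter of the label equals $c$ at the current node plus the total amount by which jumps have lowered $c$ in the current block. So no later block is negative.

If infinitely many jumps lower $c$, or infinitely many resets are taken with $c>0$, then infinitely many blocks are loose. Otherwise the two counters eventually agree. From then on the walk follows $\mathcal B$, respects $h$, and takes infinitely many accepting transitions. So its output is in $W^\varepsilon$. ∎

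**Proof of Theorem 3.4.** By Bernstein's theorem [Kec95], $2^\omega=B_1\cup B_2$ for two sets that contain no non-empty perfect set. Identify binary words with integers. By Lemmas 6.3 and 6.5, $\mathrm{code}(W_{B_1})$ and $\mathrm{code}(W_{B_2})$ are positional. Their union is $\mathrm{code}(W_{2^\omega})$, which is Borel and not positional by Lemmas 6.4 and 6.5. ∎

**Remark 6.6.** In Gödel's constructible universe, $B_1$ and $B_2$ can be taken $\mathbf\Delta^1_2$, and then so are the two objectives. Thus ZFC, if consistent, does not prove Theorem 3.3 for $\mathbf\Delta^1_2$ objectives.

### 6.3 Determined objectives

Let $\Sigma$ be countable. An objective $W$ is *universally Baire* if $f^{-1}(W)$ has the Baire property for every cardinal $\lambda$ and every continuous $f\colon\lambda^\omega\to\Sigma^\omega$ [FMW92]. These sets are closed under countable unions.

It is *$\kappa$-homogeneously Suslin* if it is the projection of the set of branches of a tree $S\subseteq\bigcup_k\Sigma^k\times X^k$, for some set $X$, with the following property. The non-empty sections $S_u=\{z:(u,z)\in S\}$ carry $\kappa$-complete ultrafilters $\mu_u$ that are compatible with restriction. Moreover, for all $w\in W$ and all sets $Y_k\in\mu_{w\restriction k}$, some $\zeta\in X^\omega$ has $\zeta{\restriction}k\in Y_k$ for every $k$.

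We use two published facts.

- If there is a proper class of Woodin cardinals, then every universally Baire set is $\kappa$-homogeneously Suslin for every $\kappa$ (Martin, Steel and Woodin; see [Lar04, Ste09]).
- An objective that is $\kappa$-homogeneously Suslin for every $\kappa$ is determined (Martin; see [MS89]).

**Lemma 6.7.** *Every determined objective $W$ is universally Baire.*

*Proof.* Let $f\colon\lambda^\omega\to\Sigma^\omega$ be continuous. Consider the Banach–Mazur game for $f^{-1}(W)$ inside a basic open set, in which the players take turns extending a finite sequence. By continuity, we may require that after the $n$-th move the sequence determines the first $n$ letters of the value of $f$. This does not change the winner. Labelling the $n$-th move with the $n$-th letter gives a $W$-game, which is determined. Determinacy of these games in all basic open sets gives the Baire property [Kec95, Section 8.H]. ∎

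Bernstein sets lack the Baire property, and $B_i$ is a continuous preimage of $\mathrm{code}(W_{B_i})$. So the two objectives of Theorem 3.4 are not determined.

**Proof of Theorem 3.5.** Let $U=\bigcup_iW_i$. By Lemma 6.7, each $W_i$ is universally Baire, and hence so is $U$. By the two facts above, $U$ is determined.

Fix $\kappa>2^{\aleph_0}$, and take trees $S^i$ with ultrafilters $\mu^i_u$ witnessing that $W_i$ is $\kappa$-homogeneously Suslin. View $S^i$ as an automaton for $W_i$ in which all transitions are accepting. The sum $\mathcal A$ of these automata recognises $U$, and it has a $U$-completion $h$ by Lemma 6.1.

For a non-empty word $u$, the seeds of $\mathcal A$ labelled $u$ correspond to the elements of the sections $S^i_u$. They fall into at most $2^{\aleph_0}$ equivalence classes, since that bounds the number of preorders on $u\Sigma^*$. By $\kappa$-completeness, each $\mu^i_u$ concentrates on one class. Let $Z_u$ contain one seed from that class for each $i$.

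By homogeneity, each word of $W_i$ has a run all of whose seeds lie in the selected classes. So $(\mathcal A,h)$ is tame. Proposition 5.9, Lemma 2.2(b) and Theorem 3.1 show that $U$ is positional. ∎

## 7 Conclusions

Universal graphs characterise positionality with no hypothesis on the objective. Closure under union holds for Borel objectives and fails for arbitrary ones. We leave three questions open.

**Determinacy without large cardinals.** By Theorem 3.5, ZFC cannot refute Kopczyński's conjecture for determined objectives over countable alphabets, unless a proper class of Woodin cardinals is inconsistent. We do not know whether ZFC proves that a union of two prefix-independent, positional and determined objectives is positional.

**Smaller games.** Over a countable alphabet, item (1′) of Theorem 3.1 uses games of size continuum. We do not know whether countable games suffice for Borel objectives.

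**Memory.** For Boolean combinations of $\mathbf\Sigma^0_2$ sets, the memory of a union of two prefix-independent objectives is at most the product of their memories [CO25]. Our argument does not extend this bound to Borel objectives, because different seeds may require different memory updates.
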